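\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title{On K-stability of cyclic covers by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We give a direct proof of Dervan's theorem on the K-stability of cyclic covers of K-semistable Fano manifolds. It replaces the theory of equivariant K-stability with Taylor's formula and the log-concavity of the volume.
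\end{abstract}

\maketitle

\section{Introduction}

A K-stable Fano manifold carries a K\"ahler-Einstein metric, but K-stability is hard to verify in examples. Many Fano manifolds are branched covers of simpler ones, and for these the following theorem of Dervan \cite[Theorem 1.1]{RD} is a standard tool. The purpose of this note is to give it a simpler proof.

\begin{theorem}\label{main} Suppose $X$ and $Y$ are Fano manifolds of dimension $n\geq 2$, with $X$ K-semistable. If $Y$ is a cyclic Galois cover of $X$ whose branch divisor $D$ is smooth and lies in $|-\lambda K_X|$ for some $\lambda\geq 1$, then $Y$ is K-stable. \end{theorem}

The assumption $n\geq 2$ is not written in \cite{RD}, but it is necessary, as no Fano curve is K-stable (Example \ref{curves}).

The earlier proofs pass through the pair $(X,(1-\frac1m)D)$, where $m$ is the degree of the cover. This pair only sees degenerations of $Y$ that are invariant under the Galois group $G$, and the difficulty lies in the remaining ones. For these Dervan appeals to an analytic theorem of Datar-Sz\'ekelyhidi \cite{DS}; the analogous statement for K\"ahler-Einstein metrics is due to Li-Sun \cite{LS}. The shortest route known to us uses instead that K-polystability ascends along crepant Galois covers. That was proved by Liu-Zhu \cite[Theorem 1.2]{LZ} using singular K\"ahler-Einstein metrics and K-moduli theory, and algebraically by Zhuang \cite[Corollary 4.13]{ZZ} using optimal destabilising centres; see also \cite{XZ} for semistability. K-stability itself does not ascend in general \cite[Example 4.2]{KF2}, so on this route one must also show that $\Aut(Y)$ is finite.

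We use none of these results, and need no information about $\Aut(Y)$. The one theorem on K-stability that we quote is the ordinary valuative criterion of Fujita and Li, on which \cite{LZ,ZZ} also rely. It asks for an inequality $S(E)<A(E)$ for each prime divisor $E$ over $Y$. The K-semistability of $X$ bounds $S(\Sigma)$, where $\Sigma$ is the sum of the $G$-orbit of $E$. Averaging over the orbit bounds $S(E)$ by $mS(\Sigma)$, and the hypothesis $\lambda\geq1$ pays for the factor $m$. If $E$ lies over the ramification divisor there is a further loss in the log discrepancy. This is recovered by Taylor's formula, which shows that a section vanishing along $E$ must then vanish along its conjugates too. The same steps give a lower bound for the delta invariant of $Y$ (Corollary \ref{delta}).

Several ingredients are borrowed. The computation of $S(\Sigma)$ in Lemma \ref{orbit} follows Fujita \cite[proof of Corollary 1.7]{KF2}, and appears also in \cite{LZ,ZZ}. The Jacobian estimate in Lemma \ref{taylor} is of the kind used by Ein-Lazarsfeld-Smith-Varolin \cite[Section 4]{ELSV}, and its conclusion is an explicit inequality of Izumi type. Lemma \ref{bases} is the compatible basis argument of Abban-Zhuang \cite{AZ}.

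\medskip

\noindent {\bf Notation and conventions:} Varieties are complex, and tensor products of line bundles are written as sums. A \emph{model} of $Y$ is a birational morphism $\sigma\colon Z\to Y$ with $Z$ normal and projective. A prime divisor \emph{over} $Y$ is a prime divisor $E$ on a model, identified with its valuation $\ord_E$. It is \emph{exceptional} if $\sigma(E)$ has codimension at least two.

\section{Preliminaries on volumes and K-stability}

Let $Y$ be any Fano manifold of dimension $n$, and put $L=-K_Y$. Given distinct prime divisors $E_i$ over $Y$ and $B=\sum b_iE_i$ with real coefficients $b_i\geq 0$, set
\[H^0(kL-kB)=\{s\in H^0(Y,kL) : \ord_{E_i}(s)\geq kb_i \text{ for all } i\}\]
and
\[\vol(L-B)=\lim_{k\to\infty}\frac{\dim H^0(kL-kB)}{k^n/n!}.\]
This is the usual volume of $\sigma^*L-B$ on any model $\sigma\colon Z\to Y$ on which $B$ is an $\R$-Cartier divisor. We use the following standard properties.
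\begin{itemize}
\item The volume is a continuous function of the numerical class, homogeneous of degree $n$. On nef classes it is the top self-intersection \cite[Section 2.2.C]{RL}.
\item (Log-concavity) The function $\vol^{1/n}$ is concave on the cone of classes of positive volume \cite[Theorem 11.4.9]{RL}.
\item Pulling back by a finite surjective morphism multiplies the volume by the degree \cite[Proposition 2.9]{AK}.
\end{itemize}

\begin{definition} The \emph{log discrepancy} of a prime divisor $E\subset Z$ over $Y$ is $A(E)=1+\ord_E(K_{Z/Y})$. For $B\neq 0$ as above, put
\[S(B)=\frac{1}{L^n}\int_0^\infty\vol(L-tB)\,dt.\]
The same invariants of a second Fano manifold $X$ are written $A_X$ and $S_X$. \end{definition}

\begin{theorem}[{Fujita \cite[Corollary 1.5, Theorem 1.6]{KF}, Li \cite{CL}}]\label{criterion} A Fano manifold is K-semistable if and only if $S(E)\leq A(E)$ for every prime divisor $E$ over it. If $S(E)<A(E)$ for every such $E$, then it is K-stable. \end{theorem}

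We will use one consequence of linear algebra.

\begin{lemma}\label{bases} Let $P,E,E'$ be prime divisors over $Y$ such that $\ord_P(s)\geq\ord_E(s)+\ord_{E'}(s)$ for all $k$ and all $s\in H^0(Y,kL)$. Then $S(P)\geq S(E)+S(E')$. \end{lemma}

\begin{proof} Put $I_k(E)=\int_0^\infty\dim H^0(kL-ktE)\,dt$. Every basis $(s_i)$ of $H^0(Y,kL)$ satisfies
\[\frac1k\sum_i\ord_E(s_i)=\int_0^\infty\#\{i:\ord_E(s_i)\geq kt\}\,dt\leq I_k(E).\]
Equality holds if the basis is compatible with the filtration by $\ord_E$, meaning that each step is spanned by basis vectors. Any two filtrations of a finite-dimensional vector space have a common compatible basis \cite[Lemma 3.1]{AZ}. Choosing one for $E$ and $E'$ gives $I_k(P)\geq I_k(E)+I_k(E')$. Now divide by $k^n/n!$ and let $k\to\infty$, using dominated convergence. \end{proof}

\section{Proof of main theorem}

Let $\nu\colon Y\to X$ be a cyclic cover of Fano manifolds of dimension $n\geq2$, with group $G$ of order $m\geq 2$ and smooth branch divisor $D\in|-\lambda K_X|$. For now we only assume $\lambda>0$.

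We first recall the shape of such a cover. The divisor $D$ is smooth and ample, hence irreducible. As $G$ is abelian, the components of $\nu^{-1}(D)$ share one inertia group $I$. Then $Y/I\to X$ is \'etale by purity, and since Fano manifolds are simply connected, $I=G$. Thus $\nu^*D=mR$ for an ample prime divisor $R$ which $G$ fixes pointwise. Linearising the action at a point $p\in R$ gives analytic coordinates centred at $p$ in which
\begin{equation}\label{coordinates} R=\{y_1=0\},\qquad g(y_1,y_2,\dots,y_n)=(\zeta_g y_1,y_2,\dots,y_n)\quad(g\in G),\end{equation}
for roots of unity $\zeta_g$. Riemann-Hurwitz reads $K_Y=\nu^*K_X+(m-1)R$, so
\[L:=-K_Y\sim_\Q\xi\,\nu^*(-K_X),\qquad \xi=1-\Big(1-\frac1m\Big)\lambda>0.\]
The condition $\lambda\geq1$ is equivalent to $m\xi\leq1$.

Fix a prime divisor $E$ over $Y$. Its conjugates $gE$ are defined by $\ord_{gE}(f)=\ord_E(g^*f)$. Let $E=E_1,\dots,E_d$ be the distinct conjugates, so that $d\leq m$, and write
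\[\Sigma=E_1+\dots+E_d,\qquad A=A(E),\qquad r=\ord_E(R).\]
We prove three lemmas. The first relates $\Sigma$ to $X$.

\begin{lemma}\label{orbit} There is a prime divisor $F$ over $X$ with
\[S(\Sigma)=\xi\,\big(A+(m-1)r\big)\,\frac{S_X(F)}{A_X(F)}.\]
\end{lemma}

\begin{proof} The restriction of $\ord_E$ to $\C(X)$ is $e\ord_F$, for a prime divisor $F$ on a smooth model $\tau\colon X'\to X$ and an integer $e\geq1$ (see \cite[proof of Proposition 5.20]{KM}). Let $\psi\colon Y'\to X'$ be the normalisation of $X'$ in $\C(Y)$, and let $\sigma\colon Y'\to Y$ be the induced model. Since $G$ permutes the prime divisors above $F$ transitively, $\psi^*F=e\Sigma$.

Computing the coefficient of $E$ in the ramification divisor of $Y'\to X$, first through $X'$ and then through $Y$, gives
\[(e-1)+e(A_X(F)-1)=(A-1)+(m-1)r.\]
That is, $eA_X(F)=A+(m-1)r$. Moreover
\[\sigma^*L-\xi et\,\Sigma\equiv\xi\,\psi^*(-\tau^*K_X-tF),\]
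so $\vol(L-\xi et\,\Sigma)=m\xi^n\vol(-K_X-tF)$ for all $t\geq0$. Integrating in $t$ and dividing by the value at $t=0$, we find $S(\Sigma)=\xi eS_X(F)$. \end{proof}

The second lemma passes from $\Sigma$ to $E$. Call $c\in[0,1]$ \emph{admissible} if
\[\ord_E(g^*s)\geq c\ord_E(s)\qquad\text{for all } g\in G,\ k\geq1,\ s\in H^0(Y,kL).\]
Equivalently, $\ord_{E_j}(s)\geq c\ord_{E_i}(s)$ for all $i,j$ and all such $s$. Note that $0$ is always admissible.

\begin{lemma}\label{average} If $c$ is admissible and $\theta=c+\frac{1-c}{m}$, then $\vol(L-tE)\leq\vol(L-\theta t\Sigma)$ for all $t\geq0$. Consequently
\[\big(1+(m-1)c\big)S(E)\leq mS(\Sigma).\]
\end{lemma}

\begin{proof} Work on a smooth model containing every $E_i$, and let $B_i=E_i+c\sum_{j\neq i}E_j$. By admissibility $H^0(kL-ktB_i)=H^0(kL-ktE_i)$, and $G$ permutes these spaces transitively. So each of the $d$ classes $L-tB_i$ has volume $\vol(L-tE)$, which we may assume is positive. By log-concavity, the volume of their mean is at least as large. The mean of the $B_i$ is $(c+\frac{1-c}{d})\Sigma\geq\theta\Sigma$, which proves the first inequality. Integrating it gives the second. \end{proof}

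The third lemma provides a positive admissible constant when $E$ lies over $R$.

\begin{lemma}\label{taylor} If $E$ is exceptional and $r>0$, then $r\leq A-1$, and $c=\frac{r}{A-1}$ is admissible. \end{lemma}

\begin{proof} Let $\sigma\colon Z\to Y$ be a smooth model containing $E$. At a general point $q\in E$ take coordinates $z_1,\dots,z_n$ with $E=\{z_1=0\}$. As $r>0$, the point $p=\sigma(q)$ lies on $R$, and we use the coordinates \eqref{coordinates} there. For a holomorphic germ $f$ at $p$, let $v(f)\geq 0$ be the order of $\sigma^*f$ along $E$. Put $a=A-1$ and $\partial=\partial/\partial y_1$. We claim that
\begin{equation}\label{derivative} v(\partial f)+a\geq v(f).\end{equation}
Indeed, the form $\omega=\sigma^*(dy_2\wedge\dots\wedge dy_n)$ restricts to zero on $E$, because $\dim\sigma(E)<n-1$. Hence $dz_1\wedge\omega$ is divisible by $z_1$. Writing $\sigma^*f=z_1^{v(f)}u$ with $u$ holomorphic, the Leibniz rule shows that $z_1^{v(f)}$ divides
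\[d(\sigma^*f)\wedge\omega=\sigma^*(\partial f\,dy_1\wedge\dots\wedge dy_n).\]
The right-hand side has order $v(\partial f)+a$ along $E$, which proves \eqref{derivative}.

Taking $f=y_1$ gives $r\leq a$, so $c=r/a\leq1$. By Taylor's formula, for every $N$,
\[g^*f\equiv\sum_{j<N}\frac{(\zeta_g-1)^j}{j!}\,y_1^j\,\partial^jf\pmod{y_1^N}.\]
Using $c\leq1$, and then \eqref{derivative} $j$ times, we get
\[v(y_1^j\,\partial^jf)=jca+v(\partial^jf)\geq c\big(ja+v(\partial^jf)\big)\geq c\,v(f).\]
Since $v(y_1^N)=Nr\to\infty$, it follows that $v(g^*f)\geq c\,v(f)$. Apply this to a local equation $f$ at $p$ of the divisor of $s$. \end{proof}

These lemmas already bound the delta invariant $\delta(Y)=\inf_E A(E)/S(E)$ of \cite{FO,BJ}.

\begin{corollary}\label{delta} We have $\displaystyle\delta(Y)\geq\frac{\delta(X)}{m-(m-1)\lambda}$. \end{corollary}

\begin{proof} The constant $c=r/A$ is always admissible. This is clear if $r=0$ or $E=R$, and otherwise follows from Lemma \ref{taylor}. With this choice, Lemmas \ref{orbit} and \ref{average} give $S(E)/A\leq m\xi\,S_X(F)/A_X(F)$. \end{proof}

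This settles Theorem \ref{main} for $\lambda>1$. To include $\lambda=1$, we check that equality never occurs.

\begin{proof}[Proof of Theorem \ref{main}] By Theorem \ref{criterion} it suffices to prove $S(E)<A$ for every $E$. The same theorem gives $S_X(F)\leq A_X(F)$. As $m\xi\leq1$, Lemma \ref{orbit} yields
\begin{equation}\label{bound} mS(\Sigma)\leq A+(m-1)r.\end{equation}

\smallskip
\noindent\emph{Case 1: $E$ is exceptional and $r>0$.} Lemmas \ref{average} and \ref{taylor} together with \eqref{bound} give
\[\Big(1+(m-1)\frac{r}{A-1}\Big)S(E)\leq\Big(1+(m-1)\frac rA\Big)A,\]
so $S(E)<A$.

\smallskip
\noindent\emph{Case 2: $E$ is exceptional and $r=0$.} Lemma \ref{average} with $c=0$ gives $\vol(L-tE)\leq\vol(L-\frac tm\Sigma)$, and hence $S(E)\leq mS(\Sigma)\leq A$. Suppose $S(E)=A$. Then by continuity the two volumes agree for every $t\geq 0$. Put $\phi(t)=L^n-\vol(L-tE)$. The codimension of an intersection of subspaces of $H^0(Y,kL)$ is at most the sum of their codimensions, so
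\begin{equation}\label{doubling}\phi(t)=L^n-\vol\big(L-\tfrac tm\Sigma\big)\leq\sum_{i=1}^d\Big(L^n-\vol\big(L-\tfrac tmE_i\big)\Big)\leq m\,\phi\big(\tfrac tm\big).\end{equation}

On the other hand, take a smooth model $\sigma\colon Z\to Y$ containing $E$ on which the ideal of $\sigma(E)$ generates an invertible ideal $\mathcal O_Z(-\Gamma)$. Then $\Gamma\geq E$, the class $\sigma^*L-t\Gamma$ is nef for small $t>0$, and $(\sigma^*L)^{n-1}.\Gamma=0$ as $E$ is exceptional. Therefore
\[\phi(t)\leq L^n-(\sigma^*L-t\Gamma)^n=O(t^2)\qquad\text{as } t\to0.\]
Iterating \eqref{doubling} now gives $\phi(t)\leq m^j\phi(t/m^j)\to0$ as $j\to\infty$, for every $t$. This is absurd, since $\phi(t)=L^n$ for large $t$.

\smallskip
\noindent\emph{Case 3: $E$ is a divisor on $Y$.} Here $A=1$. Since $R\equiv\frac{\lambda}{m\xi}L$, we have $S(R)=\frac{m\xi}{(n+1)\lambda}<1$. So assume $E\neq R$, that is, $r=0$. If $d=1$, then $S(E)\leq\frac1m$ by \eqref{bound}.

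Suppose finally that $d\geq2$. As $R$ is ample and $n\geq2$, the intersection $E\cap R$ is non-empty. Let $W$ be one of its components. It has codimension two in $Y$ and is fixed by $G$, so it lies on both $E_1$ and $E_2$. Blowing up $W$ gives an exceptional divisor $P$ with $A(P)=2$, for which $\ord_P$ is the multiplicity along $W$. In particular $\ord_P(s)\geq\ord_{E_1}(s)+\ord_{E_2}(s)$ for every section $s$, and $\ord_P(R)>0$. By Lemma \ref{bases}, and Case 1 applied to $P$,
\[2S(E)=S(E_1)+S(E_2)\leq S(P)<2.\qedhere\]
\end{proof}

\section{Examples}

We end with three examples which test the hypotheses and the estimates.

\begin{example}[Curves]\label{curves} The map $\pr^1\to\pr^1$, $z\mapsto z^m$, is a cyclic cover branched over the smooth anticanonical divisor $\{0,\infty\}$. The line is K-semistable but not K-stable, so Theorem \ref{main} cannot extend to $n=1$. Our argument fails there only in the last paragraph of Case 3, since a point outside $R$ does not meet $R$. \end{example}

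\begin{example}[The constant in Lemma \ref{taylor}] On $\C^2$ with the action \eqref{coordinates}, let $E$ be the exceptional divisor of the weighted blow-up in which $y_2$ has weight $1$ and $f=y_1-y_2$ has weight $b\geq 1$. Then $r=1$ and $A-1=b$, while $\ord_E(f)=b$ and $\ord_E(g^*f)=1$ for $g\neq1$. So the local estimate in the proof of Lemma \ref{taylor} is sharp. \end{example}

\begin{example}[Covers of projective space] Let $Y$ be the cyclic cover of $\pr^n$ of degree $m$ branched over a smooth hypersurface of degree $mb$, where $n\geq2$ and $(m-1)b\leq n$. Theorem \ref{main} applies when $mb\geq n+1$, which includes the hypersurfaces and double solids of \cite{RD}. Since $\delta(\pr^n)=1$, Corollary \ref{delta} gives in all cases
\[\delta(Y)\geq\frac{n+1}{m\big(n+1-(m-1)b\big)}.\]
For $b>1$ this recovers a case of a bound that Sano-Tasin \cite[Theorem 1.1]{ST} proved for weighted hypersurfaces by the Abban-Zhuang method. \end{example}

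\begin{thebibliography}{99}

\bibitem{AZ} H. Abban and Z. Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

\bibitem{BJ} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem{DS} V. Datar and G. Sz\'ekelyhidi, \emph{K\"ahler-Einstein metrics along the smooth continuity method}, Geom. Funct. Anal. \textbf{26} (2016), 975--1010.

\bibitem{RD} R. Dervan, \emph{On K-stability of finite covers}, Bull. Lond. Math. Soc. \textbf{48} (2016), 717--728.

\bibitem{ELSV} L. Ein, R. Lazarsfeld, K. E. Smith and D. Varolin, \emph{Jumping coefficients of multiplier ideals}, Duke Math. J. \textbf{123} (2004), 469--506.

\bibitem{KF} K. Fujita, \emph{A valuative criterion for uniform K-stability of $\Q$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019), 309--338.

\bibitem{KF2} K. Fujita, \emph{Uniform K-stability and plt blowups of log Fano pairs}, Kyoto J. Math. \textbf{59} (2019), 399--418.

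\bibitem{FO} K. Fujita and Y. Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018), 511--521.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{AK} A. K\"uronya, \emph{Asymptotic cohomological functions on projective varieties}, Amer. J. Math. \textbf{128} (2006), 1475--1519.

\bibitem{RL} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{CL} C. Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017), 3147--3218.

\bibitem{LS} C. Li and S. Sun, \emph{Conical K\"ahler-Einstein metrics revisited}, Comm. Math. Phys. \textbf{331} (2014), 927--973.

\bibitem{LZ} Y. Liu and Z. Zhu, \emph{Equivariant K-stability under finite group action}, Internat. J. Math. \textbf{33} (2022), 2250007.

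\bibitem{ST} T. Sano and L. Tasin, \emph{Delta invariants of weighted hypersurfaces}, arXiv:2408.03057.

\bibitem{XZ} C. Xu and Z. Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021), 149--176.

\bibitem{ZZ} Z. Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. \textbf{226} (2021), 195--223.

\end{thebibliography}

\end{document}
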